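# A data augmentation scheme with bounded mixing time for non-Gaussian state space models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov chain Monte Carlo algorithms for state space models can be very slow when the latent states are poorly parametrized, and the best parametrization changes with the unknown parameters. We propose an exact data augmentation scheme for a Gaussian latent process observed in non-Gaussian noise, and prove that it mixes from an explicit starting distribution in a bounded number of iterations. The bound holds on average over data from the model. It depends only on the noise distribution and on a covering condition, and not on the sample size. It applies to every prior on a fixed number of variance components. It also applies to the stochastic volatility and stochastic conditional duration models with all parameters unknown, including near unit roots and vanishing signals. Each iteration uses one draw of the states given the parameters and one draw of the parameters in the corresponding Gaussian model. In contrast, there are cases covered by our bound in which interweaving centering with noncentering needs order $\sqrt n$ steps, and cases in which every sequence of data-independent parametrizations needs order $\sqrt n/\log n$ steps.

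## 1. Introduction

A data augmentation algorithm replaces an intractable posterior by a joint distribution of parameters and latent variables. Its speed depends on how tightly the latent variables constrain the parameters. The two standard choices are the centered and noncentered parametrizations (CP and NCP; Papaspiliopoulos, Roberts and Sköld, 2007). Yu and Meng (2011) combine them in the ancillarity-sufficiency interweaving strategy (ASIS). This is widely used for stochastic volatility (SV) models (Kastner and Frühwirth-Schnatter, 2014) and time-varying parameter models (Bitto and Frühwirth-Schnatter, 2019).

Tan (2023) optimizes partial noncentering for the Gaussian AR(1) plus noise model. When only the mean is unknown, her EM algorithm converges in one step. When only the innovation variance is unknown, its approximate large-sample rate is below $1/2$ at every persistence and signal-to-noise ratio. She transfers these schemes to the SV and stochastic conditional duration models through a normal mixture approximation, where the evidence is numerical. This raises the question of whether a single scheme can be efficient in all regimes when the noise is not Gaussian and all parameters are unknown.

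Existing guarantees cover other settings. Agapiou et al. (2014) analyze Gaussian inverse problems, and Nakakita et al. (2025) analyze ASIS for the mean of a Gaussian panel. Kamatani (2014), Ascolani and Zanella (2024) and Ascolani, Roberts and Zanella (2024) obtain convergence in a number of iterations that stays bounded as the sample grows. They consider independent groups and a fixed regular parameter, and their bounds need not be uniform in that parameter. For state space models, Yıldırım, Andrieu and Doucet (2018) estimate likelihood ratios by annealing and study how the estimates scale with the amount of data.

### 1.1 Proposed data augmentation scheme

We consider the model
$$
y=x+\epsilon\in\mathbb R^n,\qquad x\mid\theta\sim \mathrm N(0,\Sigma_\theta),\qquad \theta\sim\pi, \tag{1}
$$
where the $\epsilon_t$ are iid with known density $g$ and independent of $(\theta,x)$. The matrix $\Sigma_\theta$ may be singular. We shift and scale so that $g$ has mean 0 and variance 1.

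If $g$ were normal, the states would have conditional covariance $V=I-(I+\Sigma_\theta)^{-1}$. To move from $\theta$ to $\theta'$, we write the change in this covariance as $V'-V=\Delta_+-\Delta_-$, with $\Delta_\pm$ positive definite. We add a Gaussian vector with covariance $\Delta_+$, and then split off one with covariance $\Delta_-$. The mean of the added vector follows the gradient of the non-Gaussian part of the likelihood. The size of the disturbance in each direction is thus matched to what the change of parameter requires.

Several ingredients are known. Expressing the model as a Gaussian model times a correction factor goes back to Durbin and Koopman (1997) and Shephard and Pitt (1997). Joint moves of parameters and states, data-dependent standardization and Gaussian auxiliary variables appear in Knorr-Held and Rue (2002), Christensen, Roberts and Sköld (2006) and Murray and Adams (2010), respectively. The closest algorithm is that of Titsias and Papaspiliopoulos (2018), from which we take the gradient-shifted auxiliary variable and the form of the acceptance ratio. Their hyperparameter move uses an isotropic auxiliary variable with a tuned variance. The new elements here are the decomposition of $V'-V$ and the uniform analysis that it permits.

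### 1.2 Bayesian parameter estimation

Our main result, Theorem 3, bounds the mixing time uniformly in $n$, the covariance family and the prior, subject to a covering condition. It requires no prior density, identifiability, log-concavity or asymptotic normality. Theorem 4 verifies the covering condition for variance components and for the AR(1) process. Theorem 5 shows that data-independent parametrizations cannot achieve such a bound, however they are interwoven.

As is usual when parametrizations are compared, we count iterations and assume that $p(x\mid\theta,y)$ can be sampled. In these terms, learning $\theta$ in (1) costs a bounded number of smoothing draws and a bounded number of posterior draws in the Gaussian version of the model. All theorems are proved in the Supplement.

## 2. MCMC algorithm

Write
$$
S=I+\Sigma_\theta,\qquad \Omega=S^{-1},\qquad V=I-\Omega,
$$
and use primes for the same quantities at $\theta'$. Let $\pi_y$ be the posterior of $\theta$. The Gaussian quasi-log-likelihood (Harvey, Ruiz and Shephard, 1994) and the quasi-posterior are
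$$
\ell(\theta)=-\tfrac12\log\det S-\tfrac12y^\top\Omega y,\qquad q_y(d\theta)\propto e^{\ell(\theta)}\pi(d\theta).
$$
Let $h(u)=\log g(u)+u^2/2$ and $W(\epsilon)=\sum_t h(\epsilon_t)$. Gaussian conditioning shows that the exact posterior of $\theta$ and $\epsilon=y-x$ is proportional to
$$
q_y(d\theta)\,\mathrm N(d\epsilon;\Omega y,V)\,e^{W(\epsilon)}. \tag{2}
$$

Fix an even continuous function $\tau$ with
$$
|s|<\tau(s)\le n^{-1/2}+12|s|,\qquad |s|\le1, \tag{3}
$$
for example $\tau(s)=|s|+n^{-1/2}$. For a pair $(\theta,\theta')$, define
$$
\Delta=V'-V,\qquad \Delta_\pm=\tfrac12\{\tau(\Delta)\pm\Delta\},\qquad U=V+\Delta_+=V'+\Delta_-,
$$
where $\tau$ acts on eigenvalues. The matrices $\Delta_\pm$ and $U$ are positive definite. Exchanging $\theta$ and $\theta'$ exchanges $\Delta_+$ and $\Delta_-$.

> **Algorithm 1.** Initialize $\theta\sim q_y$. At each iteration:
>
> 1. Sample $x\sim p(x\mid\theta,y)$. Set $\epsilon=y-x$, $\alpha=\epsilon-\Omega y$ and $w=\nabla W(\epsilon)$.
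> 2. Sample $\theta'\sim q_y$ independently.
> 3. Sample $\eta\sim\mathrm N(\Delta_+w,\Delta_+)$ and set $z=\alpha+\eta$.
> 4. Sample $\eta'\sim\mathrm N(\Delta_-U^{-1}z,\ \Delta_--\Delta_-U^{-1}\Delta_-)$. Set $\alpha'=z-\eta'$, $\epsilon'=\Omega'y+\alpha'$ and $w'=\nabla W(\epsilon')$.
> 5. Replace $\theta$ by $\theta'$ with probability $\min(1,e^\Gamma)$, where $\Gamma=\Phi'-\Phi$ and
> $$\Phi=W(\epsilon)+w^\top\eta-\tfrac12w^\top\Delta_+w,\qquad \Phi'=W(\epsilon')+w'^\top\eta'-\tfrac12w'^\top\Delta_-w'.$$

Let $P_y$ be the resulting transition kernel for $\theta$.

**Theorem 1.** *$P_y$ is reversible with respect to $\pi_y$. Moreover, for fixed $\theta$, $\theta'$ and $y$,*
$$
\mathrm E\exp\{\Gamma+\ell(\theta')-\ell(\theta)\}=p(y\mid\theta')/p(y\mid\theta).
$$

When $g$ is normal, $\Gamma=0$ and the algorithm produces independent posterior draws.

### 2.1 Acceptance probability

We assume the following throughout.

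**Condition N.** The density $g$ is positive and four times continuously differentiable. For every $M$, the variable
$$
|\epsilon_1|+\max_{1\le j\le4}\ \sup_{|u|\le M}|(\log g)^{(j)}(\epsilon_1+u)|
$$
has finite moments of all orders.

This holds for logarithms of gamma, Weibull and $F$ variables, for the logistic distribution, and for finite normal mixtures.

We measure differences between parameters by
$$
d(\theta,\theta')=\|\log(S^{-1/2}S'S^{-1/2})\|_F .
$$
Up to a constant factor, this is the Fisher–Rao distance between the two Gaussian models for $y$. It is a pseudometric (Bhatia, 2007, Chapter 6). Let $\mathrm P_\theta$ be the law of the model given $\theta$. Let $\mathrm P_{\theta,\theta'}$ also include the draws in Algorithm 1, with the proposal fixed at $\theta'$.

**Theorem 2.** *For every $R$, there is a function $\omega_R$, depending only on $R$ and $g$, such that $\omega_R(t)\to0$ as $t\to\infty$ and*
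$$
\mathrm P_{\theta,\theta'}(|\Gamma|>t)\le\omega_R(t)
$$
*for all $n$ and all pairs of covariance matrices with $d(\theta,\theta')\le R$.*

The two covariance matrices need not commute or have the same range. The laws of $x$ under $\theta$ and $\theta'$ may even be mutually singular. Individual terms of $\Gamma$ can be of order $\sqrt n$, but their leading parts cancel because $\mathrm E\{h''(\epsilon_1)+h'(\epsilon_1)^2\}=0$.

### 2.2 Mixing time

Call a set of parameters *$(A,D)$-regular* if, whenever $0<r\le1\le R$, each of its subsets of $d$-diameter at most $R$ can be covered by at most $A(R/r)^D$ sets of diameter at most $r$.

**Condition P.** The parameter space is a disjoint union of measurable $(A,D)$-regular sets $\Theta_0,\Theta_1,\dots$, and $\sum_m e^{\sqrt m}\pi(\Theta_m)\le A$.

If the whole parameter space is regular, then every prior satisfies Condition P.

**Theorem 3.** *Assume Conditions N and P, and let $M\ge1$. There is a sequence $\rho_k\to0$, depending only on $g$, $A$, $D$ and $M$, such that*
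$$
\mathrm E\,\|\nu_yP_y^k-\pi_y\|_{\mathrm{TV}}\le\rho_k
$$
*for every $n$, every $k$ and every starting distribution $\nu_y\le M(q_y+\pi_y)$. The expectation is over $y$ generated from (1). In particular, the bound holds for the initialization $\nu_y=q_y$.*

Drawing $x$ from $p(x\mid\theta,y)$ at the end gives the same bound for the joint posterior. If the draws from $q_y$ and $p(x\mid\theta,y)$ are only approximate, their total variation errors add to the bound.

### 2.3 Computation

In general, steps 3–5 cost $O(n^3)$ operations. For state space models they can be made nearly linear in $n$ by taking
$$
\tau(s)=n^{-1/2}+3\sum_{j=0}^{\lceil\log_2n\rceil}\frac{2^{-j}s^2}{4^{-j}+s^2}.
$$
This satisfies (3). Indeed, the $j$th summand is at most $|s|\min(2^j|s|,\,2^{-j}/|s|)$, so the sum is at most $4|s|$. When $|s|\ge n^{-1/2}$, the summand with $1\le2^j|s|<2$ is at least $2|s|/5$.

If $x$ is the output of a linear Gaussian state equation of fixed dimension, then $\Sigma_\theta$ is quasiseparable of bounded order. Orders add under sums and products and are preserved by inversion, so $\Delta_\pm$ and $U$ have order $O(\log n)$. Arithmetic and factorization at order $r$ cost $O(nr^3)$ (Eidelman and Gohberg, 1999; Eidelman, Gohberg and Haimovici, 2014). Step 4 can be performed as
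$$
\eta'=\eta^*+\Delta_-U^{-1}(z-\alpha^*-\eta^*),
$$
with $\eta^*\sim\mathrm N(0,\Delta_-)$ and an independent $\alpha^*\sim\mathrm N(0,V')$ from a Gaussian simulation smoother. Steps 3–5 then cost $O(n\log^3n)$ arithmetic operations.

## 3. Non-Gaussian state space models

We consider two covariance families. The first is
$$
\Sigma_\theta=K_0+\sum_{j=1}^J\theta_jK_j,\qquad\theta_j\ge0, \tag{4}
$$
where the $K_j$ are arbitrary positive semidefinite matrices. It includes local level, trend and seasonal models, and regressions with random walk coefficients.

The second is the stationary AR(1) process with persistence $|\phi|<1$, innovation variance $\gamma\ge0$ and mean $\mu\sim\mathrm N(b_\mu,B_\mu)$. As the noise has unit variance, $\gamma$ is the signal-to-noise ratio. Subtracting $b_\mu$ and integrating out $\mu$ gives
$$
\Sigma_\theta=\gamma\Lambda^{-1}+B_\mu\mathbf 1\mathbf 1^\top,\qquad \theta=(\phi,\gamma), \tag{5}
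$$
where $n\ge2$ and $x^\top\Lambda x=(1-\phi^2)x_1^2+\sum_{t<n}(x_{t+1}-\phi x_t)^2$. Put $\kappa=1-|\phi|$.

**Theorem 4.**

*(a) The family (4) is $(A,3J)$-regular, where $A$ depends only on $J$.*

*(b) In the family (5), the set $\{\gamma\ge\kappa^2\}$ and each set $\{2^{-m}<\kappa\le2^{1-m}\}$, $m\ge1$, are $(A,8)$-regular, where $A$ is an absolute constant.*

### 3.1 Unknown variance components

For the family (4), the bound in Theorem 3 depends only on $g$, $J$ and $M$. It is the same for all designs and all priors, including shrinkage priors and priors with atoms at zero.

### 3.2 Stochastic volatility and conditional duration models

In the SV model, the log squared return is the log variance plus $\log\chi_1^2$ noise. In the stochastic conditional duration model, the log duration is the latent state plus the logarithm of an exponential variable. After shifting and scaling, both are instances of (1) and (5) that satisfy Condition N. In both, $p(x\mid\theta,y)$ is log-concave and $\ell$ is computed by the Kalman filter.

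**Corollary 1.** *In either model, suppose that for some $A_0,a>0$ the prior satisfies*
$$
\pi\{\kappa\le t,\ \gamma<\kappa^2\}\le A_0t^{a},\qquad 0<t\le1. \tag{6}
$$
*Then the number of iterations that Algorithm 1 needs to reach a given expected total variation error is bounded in terms of that error, $A_0$ and $a$ alone.*

To see this, take $\Theta_0=\{\gamma\ge\kappa^2\}$ and divide its complement into the dyadic sets of Theorem 4(b). Then (6) gives Condition P. The mean is recovered from the Gaussian distribution $p(\mu\mid x,\theta)$.

Condition (6) holds for the usual beta prior on $(\phi+1)/2$, uniformly over all priors on $\gamma$. It also holds for every prior on $\{\gamma\ge\kappa^2\}$. For large $n$, this set contains the high-frequency regime in which $\kappa$ and $\gamma$ are both of order $1/n$.

## 4. Centering, noncentering and interweaving

A *data-independent scheme* is a representation $x=f(\theta,\alpha)$ of the prior, where $f$ is measurable and $(\theta,\alpha)$ is independent of $\epsilon$. The variable $\alpha$ may take values in any standard Borel space. The *Gibbs step* of the scheme draws $\alpha$ given $(\theta,x)$, draws a new $\theta$ given $(\alpha,y)$, and resets $x=f(\theta,\alpha)$.

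The CP, the NCP and partial noncentering with fixed working parameters are data-independent schemes. An iteration of ASIS consists of a draw from $p(x\mid\theta,y)$ followed by two Gibbs steps.

Consider (5) with $B_\mu=0$. Let $\sigma$ be uniform on $\{\sigma_0+jn^{-5/4}:1\le j\le n\}$, in one of two settings.

- *Weak signal:* $\sigma_0=0$, $\phi=0$ and $\gamma=\sigma^2$.
- *High persistence:* $\sigma_0=1$, $\phi=1-1/n$ and $\gamma=\sigma^2/n$.

**Theorem 5.** *There are $c>0$ and $n_0$, depending only on $g$, for which the following holds when $n\ge n_0$. In each setting there is a starting distribution $\nu_y\le2\pi_y$ for $\sigma$, with $x$ drawn from its conditional posterior, such that the expected total variation distance from $\pi_y$ is at least $c$*

*(a) in the weak signal setting, after any fixed sequence of at most $c\sqrt n/\log n$ Gibbs steps of data-independent schemes;*

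*(b) in the high persistence setting, after any fixed sequence of at most $c\sqrt n$ CP and NCP steps.*

*Any number of draws from $p(x\mid\sigma,y)$ may be inserted between the steps.*

By Theorems 3 and 4, Algorithm 1 needs a bounded number of iterations from the same starts. Theorem 5 does not cover the block-specific sampler of Tan (2023), whose working parameters are computed from $y$. Part (a) shows that some dependence on the data is necessary for a uniformly efficient reparametrization.

## 5. Conclusion

A single augmentation scheme has bounded mixing time across sample sizes, priors and parameter regimes, for models in which centering, noncentering and their combinations slow down polynomially. It targets the exact likelihood and has no step size to tune.

The guarantee is an average over data from the model. We have not made its constants explicit or compared the algorithms numerically. The cost of sampling $q_y$ and $p(x\mid\theta,y)$ is a separate question. Leverage, unknown noise parameters and non-additive observation equations are not covered.

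---

# Supplement

## S1. Notation and moment bounds

We write $|\cdot|$ for the Euclidean norm and $\|X\|_p=(\mathrm E|X|^p)^{1/p}$. Constants $c$ and $C$ may change from line to line and never depend on $n$. The notation $a\asymp b$ means $ca\le b\le Ca$.

The distance $d$ is invariant under congruence and inversion of the matrices. If $S$ and $S'$ have eigenvalues in $[1/2,2]$, then
$$
d\asymp\|S-S'\|_F\asymp\|S^{-1}-S'^{-1}\|_F. \tag{S1}
$$

**Lemma S1.** *Let $p\ge2$, and let $u$ have independent centered entries. Let $z=Gu$ with $\|G\|_{\mathrm{op}}\le1$. For matrices $B$ of suitable size,*
$$
\|Bz\|_{2p}\le C\|B\|_F,\qquad\|z^\top Bz-\mathrm Ez^\top Bz\|_p\le C\|B\|_F,
$$
*where $C$ depends only on $p$ and $\max_t\|u_t\|_{2p}$.*

For $G=I$, these are the inequalities of Whittle (1960), with the linear bound applied to each row and combined by Minkowski's inequality. Multiplication by $G$ does not increase Frobenius norms, which gives the general case.

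Under $\mathrm P_\theta$, we have $y=\Sigma_\theta^{1/2}\xi+\epsilon$ with $\xi$ standard normal. Hence Lemma S1 applies to every rotation $z$ of $S^{-1/2}y$. If $\lambda_i$ are the eigenvalues of $S^{1/2}\Omega'S^{1/2}$, a suitable rotation gives
$$
2\{\ell(\theta')-\ell(\theta)\}=-\sum_i(\lambda_i-1-\log\lambda_i)-\sum_i(\lambda_i-1)(z_i^2-1).
$$
It follows that
$$
\mathrm E_\theta|\ell(\theta')-\ell(\theta)|\le C(R,g)\quad\text{when }d(\theta,\theta')\le R. \tag{S2}
$$

## S2. Validity of the algorithm

*Proof of Theorem 1.* Define a Gaussian law $G_{\theta\theta'}$ for $(\alpha,\eta,\alpha',\eta')$ as follows. Draw $z\sim\mathrm N(0,U)$. Given $z$, draw $(\alpha,\eta)$ from $\mathrm N(0,V)\otimes\mathrm N(0,\Delta_+)$ conditioned on $\alpha+\eta=z$. Independently, draw $(\alpha',\eta')$ from $\mathrm N(0,V')\otimes\mathrm N(0,\Delta_-)$ conditioned on $\alpha'+\eta'=z$. Exchanging primed and unprimed variables turns $G_{\theta\theta'}$ into $G_{\theta'\theta}$.

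Step 4 samples $\eta'$ from its conditional law under $G_{\theta\theta'}$. The law in step 3 has density $\exp(w^\top\eta-w^\top\Delta_+w/2)$ with respect to $\mathrm N(0,\Delta_+)$. By (2), the algorithm therefore generates the four vectors from $e^\Phi G_{\theta\theta'}/Z(\theta)$, where
$$
Z(\theta)=\int e^{W(\epsilon)}\,\mathrm N(d\epsilon;\Omega y,V)\propto p(y\mid\theta)e^{-\ell(\theta)}.
$$
By symmetry, $\int e^{\Phi'}dG_{\theta\theta'}=Z(\theta')$. Thus $\mathrm Ee^\Gamma=Z(\theta')/Z(\theta)$, which is the stated identity.

When $\theta\sim\pi_y$, the measure of accepted transitions is proportional to
$$
q_y(d\theta)\,q_y(d\theta')\int\min(e^\Phi,e^{\Phi'})\,dG_{\theta\theta'}.
$$
This is symmetric in $(\theta,\theta')$. ∎

## S3. Acceptance probability

Under $\mathrm P_{\theta,\theta'}$, the pair $(x,\epsilon)$ produced in step 1 has its law under the model. Thus $x\sim\mathrm N(0,\Sigma_\theta)$ is independent of the iid vector $\epsilon$, and $y=x+\epsilon$. Let $\xi$ and $\xi'$ be the independent standard normal vectors used in steps 3 and 4.

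In this section, constants depend only on $R$ and $g$, and on $M$ once it is introduced. We write $X=O_1(1)$ if $\mathrm E|X|\le C$.

Condition N justifies the integration by parts formula $\mathrm Ef'(\epsilon_1)=\mathrm E[f(\epsilon_1)\{\epsilon_1-h'(\epsilon_1)\}]$ for $f(u)=1$, $u$ and $h'(u)$. Since $w_t=h'(\epsilon_t)$, these three choices give
$$
\mathrm Ew_1=0,\qquad\mathrm E\epsilon_1w_1=0,\qquad\mathrm Eh''(\epsilon_1)+\mathrm Ew_1^2=0. \tag{S3}
$$

Call a random vector $v$ *admissible* if $v=\zeta+s$, where

- $\zeta$ is linear in $(x,\xi,\xi')$, and its covariance $K_v$ satisfies $\|K_v\|_F\le C$;
- $s=B_1\epsilon+B_2w$ for deterministic matrices with $\|B_1\|_F+\|B_2\|_F\le C$.

The Gaussian vector $\zeta$ is independent of $\epsilon$. Sums and differences of admissible vectors are admissible, because $K_{v\pm v'}\preceq2K_v+2K_{v'}$. The proof of Theorem 2 rests on the next lemma.

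**Lemma S2.** *Let $v$ be admissible, and let $f_t=f(\epsilon_t)$ have finite moments of all orders. With constants that may also depend on these moments,*
$$
\sum_t|f_t|v_t^4=O_1(1),\qquad\sum_tf_tv_t^3=O_1(1),\qquad\sum_tf_tv_t^2=(\mathrm Ef_1)\operatorname{tr}K_v+O_1(1).
$$
*If $B\succeq0$, $\|B\|_F\le C$ and $u_t=f_tv_t$, then $w^\top Bu$ and $u^\top Bu$ are $O_1(1)$.*

*Proof.* Write $K=K_v$. Let $\beta_t$ be the sum of the norms of the $t$th rows of $B_1$ and $B_2$. For each $p$,
$$
\|s_t\|_p\le C\beta_t,\qquad\|\zeta_t\|_p\le CK_{tt}^{1/2},\qquad\sum_t(\beta_t^2+K_{tt}^2)\le C.
$$
Hölder's inequality now proves the quartic bound. It also gives
$$
\mathrm E\sum_t|f_t|\,|v_t^3-\zeta_t^3|\le C\sum_t(\beta_tK_{tt}+\beta_t^3)\le C.
$$
The Gaussian moment formula gives
$$
\mathrm E\Big(\sum_tf_t\zeta_t^3\Big)^2=\sum_{i,t}\mathrm E(f_if_t)\,(6K_{it}^3+9K_{ii}K_{it}K_{tt})\le C\|K\|_F^3.
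$$
Together these prove the cubic bound.

Next, $\sum_tf_tv_t^2-(\mathrm Ef_1)\operatorname{tr}K$ equals
$$
\sum_t(f_t-\mathrm Ef_1)K_{tt}+\sum_tf_t(\zeta_t^2-K_{tt})+2\sum_tf_ts_t\zeta_t+\sum_tf_ts_t^2 .
$$
The first two terms have second moments at most $C\|K\|_F^2$. Conditioning on $\epsilon$, the third has second moment at most $4\|K\|_{\mathrm{op}}\mathrm E\sum_tf_t^2s_t^2\le C$. The fourth has absolute mean at most $C\sum_t\beta_t^2$.

Finally, write $u=f\zeta+fs$ with elementwise products. Both $\mathrm E|fs|^2$ and $\mathrm E|Bw|^2$ are bounded. In addition,
$$
\mathrm E\{w^\top B(f\zeta)\}^2\le\|K\|_{\mathrm{op}}\,\mathrm E\sum_tf_t^2(Bw)_t^2\le C,\qquad\mathrm E(f\zeta)^\top B(f\zeta)\le C\sum_{i,t}|B_{it}K_{it}|\le C.
$$
The last two claims follow by the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 2.* We have $\Delta=S^{-1/2}(I-S^{1/2}\Omega'S^{1/2})S^{-1/2}$, and the middle factor has Frobenius norm at most $Re^R$. Since $S\succeq I$, this and (3) give
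$$
\|\Delta\|_F+\|\Delta\Sigma_\theta^{1/2}\|_F+\|\Delta_+\|_F+\|\Delta_-\|_F\le C. \tag{S4}
$$
Hence $\Delta y$ and $\eta=\Delta_+^{1/2}\xi+\Delta_+w$ are admissible. So is $v=\eta-\Delta y$, and $K_v=\Delta_++\Delta\Sigma_\theta\Delta$.

We next show that $\eta'$ is admissible. Let $L=\Delta_-U^{-1}$. Since $\Delta_\pm\preceq U$, the matrix $\Delta_-^{1/2}U^{-1}\Delta_+^{1/2}$ has operator norm at most 1. Hölder's inequality for Schatten norms then yields
$$
\|L\Delta_+\|_F\le\|\Delta_-\|_F^{1/2}\|\Delta_+\|_F^{1/2}\le C.
$$
As $LV=\Delta_--L\Delta_+$, we also have $\|LV\|_F\le C$. Using $\alpha=V\epsilon-\Omega x$,
$$
\eta'=LV\epsilon+L\Delta_+w+\big\{L(\Delta_+^{1/2}\xi-\Omega x)+(\Delta_--LUL^\top)^{1/2}\xi'\big\}.
$$
Because $\Omega\Sigma_\theta\Omega=V-V^2$, the term in braces has covariance $K_{\eta'}=\Delta_--(LV)(LV)^\top$. Thus $\eta'$ is admissible, and
$$
|\operatorname{tr}K_v-\operatorname{tr}\Delta_+|+|\operatorname{tr}K_{\eta'}-\operatorname{tr}\Delta_-|\le C. \tag{S5}
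$$

The displacement $\delta=\epsilon'-\epsilon=v-\eta'$ is admissible too. By Lemma S2, the event $\mathcal A=\{\max_t|\delta_t|\le M\}$ has probability at least $1-C_1M^{-4}$, where $C_1$ does not depend on $M$. We work on $\mathcal A$. Put $\bar h_t=\max_{j=3,4}\sup_{|u|\le M}|h^{(j)}(\epsilon_t+u)|$, which has all moments.

Taylor's theorem gives
$$
h(\epsilon_t')+w_t'\eta_t'=h(\epsilon_t)+w_tv_t+\tfrac12h''(\epsilon_t)(v_t^2-\eta_t'^2)+h'''(\epsilon_t)\big(\tfrac16\delta_t^3+\tfrac12\delta_t^2\eta_t'\big)+r_t,
$$
with $|r_t|\le C\bar h_t(\delta_t^4+\eta_t'^4)$. The cubic term is a combination of cubes of admissible vectors, since $6a^2b=(a+b)^3-(a-b)^3-2b^3$. Summing over $t$ and applying Lemma S2 and (S5),
$$
W(\epsilon')+w'^\top\eta'-W(\epsilon)-w^\top\eta=-w^\top\Delta y+\tfrac12\mathrm Eh''(\epsilon_1)\operatorname{tr}\Delta+O_1(1). \tag{S6}
$$
The term $w^\top\Delta x$ has bounded second moment by (S4). The term $w^\top\Delta\epsilon$ has mean zero by (S3), and bounded variance by Lemma S1 applied to $w+\epsilon$ and $w-\epsilon$. So $w^\top\Delta y=O_1(1)$.

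Now write $w'=w+u+\tilde r$, where $u_t=h''(\epsilon_t)\delta_t$ and $|\tilde r_t|\le\bar h_t\delta_t^2$. By Lemma S2, $|\tilde r|^2$, $w^\top\Delta_-u$ and $u^\top\Delta_-u$ are $O_1(1)$. Also $|\Delta_-w|^2=O_1(1)$. Hence $w'^\top\Delta_-w'=w^\top\Delta_-w+O_1(1)$, and Lemma S1 gives
$$
\tfrac12w^\top\Delta_+w-\tfrac12w'^\top\Delta_-w'=\tfrac12\mathrm Ew_1^2\operatorname{tr}\Delta+O_1(1). \tag{S7}
$$

The left sides of (S6) and (S7) add up to $\Gamma$, and the trace terms cancel by (S3). Therefore
$$
\mathrm P_{\theta,\theta'}(|\Gamma|>t)\le C_1M^{-4}+C(M,R,g)/t .
$$
Take $\omega_R(t)$ to be the infimum of the right side over $M$. ∎

## S4. Mixing time

Constants in this section may depend on $g$, $A$, $D$ and the order of the moments used. The covering argument follows the pattern of posterior contraction proofs (Ghosal, Ghosh and van der Vaart, 2000).

In a regular set, choose a maximal $1/10$-separated collection $\{\theta_j\}$. Partition the set into measurable *cells* $Q_j$, each within distance $1/10$ of its center $\theta_j$. For $R\ge1$, at most $CR^D$ centers lie within distance $R$ of any given parameter.

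The proof of Theorem 3 uses Lemmas S3 and S4.

**Lemma S3.** *There is an absolute constant $c_0>0$ such that, for every $(A,D)$-regular set $\Xi$, every $\theta$ and every $t\ge1$,*
$$
\mathrm P_\theta\Big[\sup_{\theta'\in\Xi}\{\ell(\theta')-\ell(\theta)+c_0d(\theta,\theta')\}>t\Big]\le Ct^{-4}.
$$

*Proof.* Fix a cell. Put $R=d(\theta,\theta_j)$ and $Z=\sup_{Q_j}\ell-\ell(\theta)$. Choose $B$ with $BSB^\top=I$ and $B(I+\Sigma_{\theta_j})B^\top=\operatorname{diag}(1/\lambda_i)$, so that $R^2=\sum_i\log^2\lambda_i$. Let $z=By$ and $u_i=\lambda_i^{1/2}z_i$.

For $\theta'\in Q_j$, write
$$
(BS'B^\top)^{-1}=\operatorname{diag}(\lambda_i^{1/2})(I+E)\operatorname{diag}(\lambda_i^{1/2}).
$$
Then $\|E\|_F\le1/4$. Since $\log\det(I+E)\le\operatorname{tr}E$,
$$
2\{\ell(\theta')-\ell(\theta)\}\le\sum_i\{\log\lambda_i-(\lambda_i-1)z_i^2\}+\operatorname{tr}E-u^\top Eu .
$$

Call $i$ *large* if $\lambda_i>100$, and *small* otherwise. Split $u=u_l+u_s$ accordingly, and let $N=\operatorname{cov}(u_s)$. Using $-2u_l^\top Eu_s\le|u_l|^2/4+4|Eu_s|^2$, we obtain
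$$
\operatorname{tr}E-u^\top Eu\le\|I-N\|_F+\tfrac12|u_l|^2+Y,
$$
where
$$
Y=\sup_{\theta'\in Q_j}\{|u_s^\top Eu_s-\operatorname{tr}(EN)|+4|Eu_s|^2\}.
$$

The processes $u_s^\top Eu_s-\operatorname{tr}(EN)$ and $Eu_s$ are linear in $E$. By Lemma S1, their $L^p$ norms are at most $C\|E\|_F$. By (S1) and regularity, the matrices $E$ have $2^{-i}$-nets of size at most $C2^{iD}$. Summing the maximal increments between successive nets bounds the $L^p$ norm of each supremum by $C\sum_i2^{-i+iD/p}$, which is finite for $p>D$. Hence $\|Y\|_p\le C$ for every $p$.

Set $a_i=\lambda_i-1$ for small $i$ and $a_i=2\log\lambda_i$ for large $i$. Let
$$
H=\sum_i(a_i-\log\lambda_i)\asymp\sum_i\min(|\log\lambda_i|,\log^2\lambda_i).
$$
Then $H\le CR^2$, and $H\ge c_1R$ when $R\ge1$, for an absolute constant $c_1$. With $L=\max(1,\log\lambda_{\max})$, we also have
$$
\|I-N\|_F^2\le CH,\qquad\sum_ia_i^2\le CHL,\qquad L\le5+H.
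$$
For $\lambda>100$, $\lambda/2-1\ge2\log\lambda+\lambda/4$. Collecting terms,
$$
2Z\le-H+X-\tfrac14\sum_{i\text{ large}}\lambda_iz_i^2,\qquad\|X\|_p\le C(1+\sqrt{HL}), \tag{S8}
$$
where $X=\|I-N\|_F+Y-\sum_ia_i(z_i^2-1)$.

We claim that, for $R\ge1$ and every $p$,
$$
\mathrm P_\theta(Z>-c_1R/4)\le CR^{-p/4}. \tag{S9}
$$
We may assume that $H$ exceeds any given constant. If $L\le\sqrt H$, then $\mathrm P_\theta(X>H/2)\le CH^{-p/4}$, and (S9) follows.

Suppose that $L>\sqrt H$. Then $\lambda_{\max}>100$, and $\mathrm P_\theta(X>H^2)\le CH^{-p}$. The coordinate of $z$ belonging to $\lambda_{\max}$ is $b^\top y$, where
$$
b^\top Sb=1,\qquad|b|^2\le b^\top(I+\Sigma_{\theta_j})b=1/\lambda_{\max}.
$$
Its Gaussian part $b^\top x$ has variance $1-|b|^2\ge0.99$, so its density is bounded by 1. Consequently,
$$
\mathrm P_\theta\{\lambda_{\max}(b^\top y)^2\le4H^2\}\le4He^{-\sqrt H/2}.
$$
Outside these two events, (S8) gives $2Z\le-H$. This proves (S9).

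Take $c_0=c_1/5$. The supremum in the lemma, restricted to $Q_j$, is at most $Z+c_0(R+1/10)$. For $p>4D$, (S9) shows that the cells with $R\ge t^{1/4}$ contribute total probability at most $Ct^{(D-p/4)/4}$. There are at most $Ct^{D/4}$ other cells. Each has $H\le C\sqrt t$, and so contributes at most $Ct^{-p/2}$ by (S8). Taking $p$ large completes the proof. ∎

**Lemma S4.** *Generate $(\theta,y)$ from (1) and run one iteration of Algorithm 1 from $\theta$. Under Condition P, $\mathrm P(\Gamma<-t)\le\omega(t)$, where $\omega$ depends only on $g$, $A$ and $D$, and $\omega(t)\to0$ as $t\to\infty$.*

*Proof.* Divide each $\Theta_m$ into cells. Let $Q(\theta)$ be the cell containing $\theta$, and let $m(\theta)$ be the index of the set $\Theta_m$ containing it. There are countably many cells, so $\pi\{Q(\theta)\}>0$ almost surely.

For $b\ge1$, let $\mathcal B$ be the event, determined by $(\theta,y)$, on which the following hold.

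1. $m(\theta)\le b$.
2. $\ell(\theta')-\ell(\theta)\le b+\sqrt{m(\theta')}-c_0d(\theta,\theta')$ for all $\theta'$.
3. The $\pi$-average of $\ell-\ell(\theta)$ over $Q(\theta)$ is at least $-b$.

Condition P, Lemma S3 and (S2) give
$$
\mathrm P(\mathcal B^c)\le Ae^{-\sqrt b}+C\sum_{m\ge0}(b+\sqrt m)^{-4}+C/b\le C/b.
$$
On $\mathcal B$, Jensen's inequality bounds the normalizing constant of $q_y$ from below, and we obtain
$$
q_y(d\theta')\le e^{2b}\,\frac{\exp\{\sqrt{m(\theta')}-c_0d(\theta,\theta')\}}{\pi\{Q(\theta)\}}\,\pi(d\theta').
$$
The right side does not involve $y$. Hence
$$
\mathrm P(\Gamma<-t,\ \mathcal B)\le e^{2b}\int\mathrm P_{\theta,\theta'}(\Gamma<-t)\,\Pi(d\theta,d\theta'),
$$
where
$$
\Pi(d\theta,d\theta')=1\{m(\theta)\le b\}\,\frac{\exp\{\sqrt{m(\theta')}-c_0d(\theta,\theta')\}}{\pi\{Q(\theta)\}}\,\pi(d\theta)\pi(d\theta').
$$

Integrate over $\theta$ first. The prior mass of each cell cancels the denominator. Moreover, the sum of $e^{-c_0d(\theta_j,\theta')/2}$ over the centers in any one $\Theta_m$ is at most $C$. Thus $\int e^{c_0d/2}d\Pi\le CbA$. Separating $d\le R$ from $d>R$ and applying Theorem 2,
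$$
\mathrm P(\Gamma<-t)\le C/b+Cbe^{2b}\{e^{-c_0R/2}+\omega_R(t)\}.
$$
The infimum of the right side over $b$ and $R$ tends to zero as $t\to\infty$. ∎

*Proof of Theorem 3.* Let $a_y(\theta,\theta')=\mathrm E\{\min(1,e^\Gamma)\mid\theta,\theta',y\}$. The kernel $P_y$ proposes from $q_y$ and accepts with probability $a_y$. For $0<s\le1$, put
$$
\beta_y(s)=(\pi_y\otimes q_y)\{a_y<s\}.
$$
In Lemma S4, the conditional law of $(\theta,\theta')$ given $y$ is $\pi_y\otimes q_y$. If $a_y<e^{-t}/2$, then the conditional probability of $\Gamma<-t$ exceeds $1/2$. Therefore
$$
\mathrm E\beta_y(e^{-t}/2)\le2\omega(t). \tag{S10}
$$

Fix $y$, and let $\nu\le L\pi_y$ be a measure of total mass $|\nu|\le1$. Start two chains from $\nu\otimes\pi_y$. Give them the same proposals and the same uniform variables for acceptance. Let $u_k$ be the mass of the event that they differ at time $k$.

At all times, their marginals are bounded by $L\pi_y$ and $\pi_y$. Hence, outside an event of mass $(L+1)\beta_y(s)$, both acceptance probabilities are at least $s$. The chains meet if both accept, so
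$$
u_{k+1}\le u_k-s\{u_k-(L+1)\beta_y(s)\}.
$$
It follows that
$$
\|\nu P_y^k-|\nu|\pi_y\|_{\mathrm{TV}}\le(1-s)^k+(L+1)\beta_y(s). \tag{S11}
$$

Next, fix $s_0$ and let $G$ be the set of $\theta'$ for which $\pi_y\{a_y(\cdot,\theta')\ge s_0\}\ge1/2$. Then $q_y(G^c)\le2\beta_y(s_0)$. By stationarity,
$$
\pi_y(d\theta')\ge q_y(d\theta')\int a_y(\theta,\theta')\,\pi_y(d\theta)\ge\tfrac12s_0\,1_G(\theta')\,q_y(d\theta').
$$
Thus $\nu_y$ is the sum of a measure bounded by $M(1+2/s_0)\pi_y$ and a measure of mass at most $2M\beta_y(s_0)$. By (S11),
$$
\mathrm E\|\nu_yP_y^k-\pi_y\|_{\mathrm{TV}}\le2M\,\mathrm E\beta_y(s_0)+(1+M+2M/s_0)\,\mathrm E\beta_y(s)+(1-s)^k.
$$
By (S10), this can be made uniformly small by choosing first $s_0$, then $s$, and then $k$. ∎

## S5. Covering numbers

Let $d_\infty=\|\log(S^{-1/2}S'S^{-1/2})\|_{\mathrm{op}}$. This is a pseudometric, and $d_\infty\le d$. The proof of Theorem 4 uses the following lemma.

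**Lemma S5.** *Let $0<r\le1\le R$. A subset of the family (4) with $d_\infty$-diameter at most $R$ can be divided into at most $C(R/r)^{2J}$ sets of $d_\infty$-diameter at most $2r$. Here $C$ depends only on $J$.*

*Proof.* Apply a congruence that sends one of the matrices $S$ to $I$. Every matrix $S$ in the subset then lies between $e^{-R}I$ and $e^RI$. Hence $0\le\theta_j\|K_j\|_{\mathrm{op}}\le e^R$ for the transformed $K_j$.

Divide this range into $[0,re^{-R}/J]$ and intervals whose endpoints have ratio at most $e^r$. At most $C(R/r)^2$ intervals are needed. If $\theta$ and $\theta'$ fall in the same interval for each $j$, then
$$
S'\preceq e^rS+re^{-R}I\preceq e^{2r}S,
$$
and the same holds with $S$ and $S'$ exchanged. ∎

*Proof of Theorem 4(a).* Apply Lemma S5 with $r=1/4$ to obtain $CR^{2J}$ pieces. On each piece, (S1) shows that $d$ is comparable to a fixed Euclidean seminorm on $\mathbb R^J$. The piece can therefore be covered by $C(R/r)^J$ sets of diameter at most $r$. ∎

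*Proof of Theorem 4(b).* All constants in this proof are absolute. We treat $\phi\ge0$. Changing the signs of alternate coordinates reduces $\phi<0$ to this case, with a different fixed rank-one term in (5). The form of that term is not used.

Let $\Xi$ be a subset, of diameter at most $R$, of one of the stated sets. It suffices to cover $\Xi$ by $C(R/r)^8$ sets of diameter at most $Cr$, for all sufficiently small $r$.

*Step 1: a commuting family.* Add $\phi^2$ to the first and last diagonal entries of $\Lambda$, and call the result $\Lambda_0$. This tridiagonal Toeplitz matrix has eigenvectors that do not depend on $\phi$. Its eigenvalues are
$$
b_j=\kappa^2+\phi l_j,\qquad l_j=4\sin^2\frac{\pi j}{2n+2},\qquad j=1,\dots,n. \tag{S12}
$$
Put $S_0=I+\gamma\Lambda_0^{-1}$, $u_j=\log(1+\gamma/b_j)$ and $d_0^2=\sum_j(u_j-u_j')^2$.

The matrix $S-S_0$ has rank at most 3. So the pairs of quadratic forms $(S,S')$ and $(S_0,S_0')$ agree on a subspace of codimension at most 6. Apply Cauchy interlacing separately to the positive and negative logarithms of the generalized eigenvalues. If $\lambda_i$ are the eigenvalues of $S^{-1}S'$, we obtain
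$$
\#\{j:|u_j-u_j'|>t\}\le12+\#\{i:|\log\lambda_i|>t\},\qquad t\ge0, \tag{S13}
$$
and
$$
d^2\le d_0^2+12d_\infty^2,\qquad d_0^2\le d^2+12\max_j|u_j-u_j'|^2. \tag{S14}
$$

*Step 2: the range of the persistence.* Divide the range of $\kappa$ into $(0,r^2/n]$ and consecutive intervals whose endpoints have ratio $e^r$. We claim that $\Xi$ meets at most $C(R/r)^2$ of these intervals. This is clear for the dyadic sets, so suppose that $\gamma\ge\kappa^2$ on $\Xi$.

The ranges $\kappa\ge1/2$ and $\kappa\le C_0R^2/n$ meet at most $C(R/r)^2$ intervals. Let $t=1/100$. It is enough to show that, for a large constant $C_0$, two points of $\Xi$ cannot satisfy
$$
C_0R^2/n\le\kappa'\le1/2\quad\text{and}\quad\kappa<t^2\kappa'.
$$

Suppose that they do. Consecutive values of $\sqrt{l_j}$ differ by at most $\pi/(n+1)$. For large $C_0$, each of the intervals $[t^2\kappa',2t^2\kappa']$ and $[t\kappa',2t\kappa']$ therefore contains more than $12+R^2/t^2$ of these values. By (S13), we can choose an index $j_1$ from the first and $j_2$ from the second at which $|u_j-u_j'|\le t$.

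Put $p=\gamma'/\kappa'^2\ge1$. At both indices, $\kappa'^2\le b_j'\le(1+4t^2)\kappa'^2$, so $|u_j-\log(1+p)|\le2t$. This forces $|\gamma/b_j-p|\le p/10$, and hence $b_{j_2}/b_{j_1}<2$. However, $b_{j_1}\le5t^4\kappa'^2$ and $b_{j_2}\ge t^2\kappa'^2/2$. This contradiction proves the claim.

*Step 3: covering in $d_\infty$.* Gershgorin's theorem gives $\Lambda\succeq\kappa^2I$. Differentiating the quadratic form that defines $\Lambda$ then gives $|\partial_\phi\log(x^\top\Lambda x)|\le4/\kappa$. Also $|\partial_\phi\log b_j|\le2/\kappa$, since $b_j=|1-\phi e^{\mathrm i\pi j/(n+1)}|^2$. Thus $\Lambda$ and the $b_j$ vary by factors $e^{O(r)}$ on each interval other than $(0,r^2/n]$.

On that interval, $b_j=l_je^{O(r)}$. To handle $\Lambda$, define
$$
\|x\|_*^2=(1-\phi^2)x_1^2+\sum_{t<n}(x_{t+1}-x_t)^2.
$$
Then
$$
\big|(x^\top\Lambda x)^{1/2}-\|x\|_*\big|\le\kappa|x|\le(\sqrt{n\kappa}+n\kappa)\|x\|_*\le2r\|x\|_*.
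$$
The matrix of $\|\cdot\|_*^2$ has inverse $K+\mathbf1\mathbf1^\top/(1-\phi^2)$, where $K_{it}=\min(i,t)-1$.

On every interval, therefore, $S$ is within $Cr$ in $d_\infty$ of a family (4) with $J\le2$. By Step 2 and Lemma S5, $\Xi$ splits into $C(R/r)^6$ pieces. On each piece, the $d_\infty$-diameter is at most $Cr$ and the $b_j$ vary by factors $e^{O(r)}$. If $n\le12$, then $d\le\sqrt{12}\,d_\infty$ and we are done. Assume $n\ge13$.

*Step 4: comparison of $d$ and $d_0$.* For two points in one piece, let
$$
f_j=\Big|\int_\gamma^{\gamma'}\frac{ds}{b_j+s}\Big|=|u_j-u_j'|+O(r).
$$
The sequence $f_j$ is nonincreasing, and $f_1\le(b_{13}/b_1)f_{13}\le169f_{13}$. By (S13), some $j\le13$ has $|u_j-u_j'|\le d_\infty\le Cr$. Hence $\max_j|u_j-u_j'|\le Cr$, and (S14) gives $|d-d_0|\le Cr$.

*Step 5: covering in $d_0$.* Fix a point $(\phi^*,\gamma^*)$ of the piece, with eigenvalue vector $b^*$. Define
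$$
\langle v,v'\rangle=\sum_j\frac{v_jv_j'}{\{b_j^*(b_j^*+\gamma^*)\}^2}.
$$
The numbers $b_j$ and $1+\gamma/b_j$ vary by bounded factors on the piece. Hence $d_0\asymp\|\gamma b'-\gamma'b\|$ in the associated norm.

Rescale each pair $(\gamma,b)$ by a common scalar so that $\langle b,b^*\rangle=\|b^*\|^2$. These scalars are bounded above and below, so the comparison persists. The vectors $\gamma b'-\gamma'b$ and $\gamma b-\gamma'b'$ now have the same projection $(\gamma-\gamma')b^*$ on $b^*$. Their sum is $(\gamma-\gamma')(b+b')$, whose norm is at most $C|\gamma-\gamma'|\,\|b^*\|$. The two vectors therefore have comparable norms, and
$$
d_0\asymp\|\gamma b-\gamma'b'\|.
$$

By (S12), all vectors $\gamma b$ lie in the plane spanned by $\mathbf 1$ and $(l_j)$. The piece has $d_0$-diameter at most $CR$, so it splits into $C(R/r)^2$ sets of $d_0$-diameter at most $r$. By Step 4, these sets have $d$-diameter at most $Cr$. ∎

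## S6. Lower bounds

*Proof of Theorem 5.* Constants depend only on $g$. Put
$$
F=n^{1/4}\{\sigma-\mathrm E(\sigma\mid y)\},\qquad\nu_y=(1+F)\pi_y.
$$
For each $y$, $F$ has posterior mean zero and its range has length at most 1. Thus $\nu_y$ is a probability measure bounded by $2\pi_y$. Norms and inner products below are in $L^2$ of the posterior of $(\sigma,x)$.

*Step 1: the posterior variance.* In the weak signal setting, $d(\sigma,\sigma')\le\sqrt n\,|\sigma^2-\sigma'^2|\le1$.

In the high persistence setting, let $k_1\ge\dots\ge k_n$ be the eigenvalues of $K=\Lambda^{-1}/n$. Since $\Lambda_0-\Lambda$ is positive semidefinite of rank 2, interlacing and (S12) give $k_j\asymp n/j^2$ for $j\ge3$. Therefore
$$
d(\sigma,\sigma')^2\le Cn^{-1/2}\sum_j\min(1,k_j^2)\le C.
$$

In both settings, Theorems 1 and 2, (S2) and Jensen's inequality imply
$$
\int\min\{p(y\mid\sigma),p(y\mid\sigma')\}\,dy\ge\mathrm E_{\sigma,\sigma'}\min\{1,e^{\Gamma+\ell(\sigma')-\ell(\sigma)}\}\ge c.
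$$
Pair the $j$th grid point with the $(j+\lfloor n/2\rfloor)$th, for $j\le\lfloor n/2\rfloor$. The values of $n^{1/4}\sigma$ in a pair differ by at least $1/3$. So the two squared errors of any estimate add up to at least $1/18$. Averaging over pairs gives $\mathrm E\|F\|^2\ge c_2>0$.

*Step 2: a sequence of Gibbs steps.* A Gibbs step acts on functions $G$ of $(\sigma,x)$ by
$$
PG=\mathrm E\{\mathrm E(G\mid\alpha,y)\mid\sigma,x,y\}.
$$
This operator is self-adjoint, satisfies $0\preceq P\preceq I$, and has
$$
\mathrm E\langle F,(I-P)F\rangle=\sqrt n\,\mathrm E\operatorname{var}(\sigma\mid\alpha,y).
$$
A draw from $p(x\mid\sigma,y)$ acts as an orthogonal projection that fixes $F$.

For any such operator, $P(I-P)\succeq0$ implies
$$
\|(I-P)G+PG'\|^2\le\langle G,(I-P)G\rangle+\langle G',PG'\rangle.
$$
Let $\mathcal P=P_1\cdots P_N$ be the whole sequence, containing $k$ Gibbs steps. Apply the last inequality with $P=P_1$, $G=F$ and $G'=F-P_2\cdots P_NF$. Induction gives
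$$
\|F-\mathcal PF\|^2\le\sum_i\langle F,(I-P_i)F\rangle.
$$
For projections, this inequality appears in Sen (2012).

The mean of $F$ at the end of the run is $\langle F,\mathcal PF\rangle\ge\frac12\|F\|^2-\frac12\|F-\mathcal PF\|^2$. Since the range of $F$ has length at most 1, the expected total variation distance is at least
$$
\tfrac12c_2-\tfrac12k\sqrt n\,\max\mathrm E\operatorname{var}(\sigma\mid\alpha,y), \tag{S15}
$$
where the maximum is over the schemes used.

*Step 3: high persistence.* Under the CP, $\alpha=x$. The estimate $(x^\top K^{-1}x/n)^{1/2}$ of $\sigma$ has mean squared error at most $2\sigma^2/n$.

Under the NCP, $\alpha=x/\sigma$. The estimate $\alpha^\top y/|\alpha|^2$ has mean squared error
$$
\mathrm E|\alpha|^{-2}\le k_3^{-1}\mathrm E(1/\chi_3^2)\le C/n.
$$
Part (b) follows from (S15).

*Step 4: weak signal.* Define a metric by $\varrho(x,x')^2=\sum_t\min\{1,(x_t-x_t')^2\}$. The function
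$$
s\mapsto\int\{\sqrt{g(u+s)}-\sqrt{g(u)}\}^2du
$$
is continuous, is positive for $s\ne0$, and tends to 2 at infinity. By Fatou's lemma, it is at least $cs^2$ near zero. Taking products over coordinates,
$$
\int\sqrt{p(y\mid x)\,p(y\mid x')}\,dy\le e^{-c\varrho(x,x')^2}.
$$

Fix any data-independent scheme. Given $(\alpha,y)$, let $\sigma'$ be an independent copy of $\sigma$, and put $x'=f(\sigma',\alpha)$. Conditionally on $\alpha$, let $\pi_i$ be the probability of the $i$th grid point $\sigma_i$. Let $x^{(i)}=f(\sigma_i,\alpha)$ and $p_i=p(y\mid x^{(i)})$. Then
$$
\mathrm P(\sigma=\sigma_i,\sigma'=\sigma_j\mid\alpha)=\int\frac{\pi_ip_i\,\pi_jp_j}{\sum_l\pi_lp_l}\,dy\le\int\sqrt{p_ip_j}\,dy\le e^{-c\varrho(x^{(i)},x^{(j)})^2}.
$$
Summing over the $n^2$ pairs shows that $\varrho(x,x')^2\le C\log n$ with probability at least $1-1/n$.

Marginally, $x=\sigma\xi$ with $\xi$ standard normal and $\sigma\le n^{-1/4}$. With probability at least $1-C/n$, both $\max_t|\xi_t|$ and $\big||\xi|-\sqrt n\big|$ are at most $n^{1/4}$. On this event, $|\varrho(x,0)-\sigma\sqrt n|\le1$. The same holds for $(\sigma',x')$, which has the same law as $(\sigma,x)$.

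By the triangle inequality, $\sqrt n\,|\sigma-\sigma'|\le2+C\sqrt{\log n}$ outside an event of probability $C/n$. Since $|\sigma-\sigma'|\le1$ always,
$$
\mathrm E\operatorname{var}(\sigma\mid\alpha,y)=\tfrac12\mathrm E(\sigma-\sigma')^2\le C\,\frac{\log n}{n}.
$$
Part (a) follows from (S15). ∎
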